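\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}
\newcommand{\B}{\mathbb B}
\newcommand{\I}{\mathbb I}
\newcommand{\J}{\mathbb J}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\mac}{{\mu_{\rm ac}}}
\newcommand{\tom}{{\tilde\omega}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{hypothesis}{Hypothesis}

\begin{document}

\title{Exact uncertainty exponent and stability index\\ for intermingled basins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider interval diffeomorphisms with negative Schwarzian derivative, driven by an expanding Markov map, for which the two boundary attractors have intermingled basins. For Lipschitz dependence on the driving variable we prove that the uncertainty exponent exists and is given by a variational principle, and we evaluate the stability index on the whole fibre over typical points of ergodic measures. On single horizontal lines we show that Keller's upper bound for the uncertainty exponent is never attained. We replace it by a smaller one, which is the exact value on almost every line near a blowout bifurcation.
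\end{abstract}

\section{Introduction}

Two basins of attraction are \emph{intermingled} if each of them meets every open set in positive measure \cite{AYYK,Kan}. Two scaling exponents are used to quantify this. The \emph{uncertainty exponent} of Grebogi, McDonald, Ott and Yorke \cite{GMOY} is the decay rate of the probability that two $\epsilon$-close points have different fates. Ott, Sommerer, Alexander, Kan and Yorke \cite{Ott93,Ott94} predicted its value from a diffusion model for systems near a blowout bifurcation, where the normal Lyapunov exponent of an attractor is close to zero. The \emph{stability index} of Podvigina and Ashwin \cite{PA} describes the proportions of the basins in small neighbourhoods of a given point.

The closest earlier work is Keller's paper \cite{K}, which builds on \cite{K14} and whose setting we adopt. It has three main theorems: logarithmic tail asymptotics for the graph that separates the basins, a formula for the stability index over Gibbs measures that omits two cases, and an upper bound for the uncertainty exponent along horizontal lines. The first two were carried over, with Gibbs reference measures and a multifractal analysis, to partially hyperbolic systems with affine fibre maps by Walkden and Withers \cite{WW} and to a two-parameter quadratic family by Ghane and Kesseb\"ohmer \cite{GK}. We know of no lower bound or exact value for the uncertainty exponent in the setting of \cite{K}.

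Here we strengthen all three theorems of \cite{K}. The principal result, Theorem~\ref{th:unc}, says that for Lipschitz systems the uncertainty exponent of the basins in the plane exists and equals
\[
\phi_*=1-\sup_\nu\frac{h_\nu-\lambda^c_\nu}{\chi_\nu}.
\]
Here $\nu$ runs over the ergodic measures of the base map, $h_\nu$ and $\chi_\nu$ are its entropy and Lyapunov exponent, and $\lambda_\nu^c$ is the normal exponent of the separating graph, set to $0$ when that graph lies on the boundary. Theorem~\ref{th:lines} treats single horizontal lines. It strictly lowers the bound of \cite{K} for every system and every line, and it proves the prediction of \cite{Ott93,Ott94}. Theorem~\ref{th:index} supplies the two missing cases of the stability index and removes the Gibbs assumption. Theorem~\ref{th:tails} determines the tails up to constant factors. We do not assume that the base expands more strongly than the fibres.

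The rest of this section describes the model. The results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}.

\subsection{The model}

Let $\I=[0,1]$ and $\J=[-1,1]$, and let $m$ denote Lebesgue measure.

\begin{definition}
For $0<\alpha\le1$, let $\cF_\alpha$ be the class of maps $F(\omega,x)=(S\omega,f_\omega(x))$ of $\I\times\J$ with the following properties.
\begin{enumerate}[a)]
\item $S$ is a mixing Markov map with finitely many Markov intervals $I_i$. Its branches extend to $C^{1+\text{H\"older}}$ maps of the closed intervals, and $\inf|S'|>1$.
\item Each $f_\omega$ is an increasing $C^3$ diffeomorphism of $\J$ with negative Schwarzian derivative.
\item $(\omega,x)\mapsto\log f_\omega'(x)$ is $\alpha$-H\"older on each $I_i\times\J$.
\end{enumerate}
\end{definition}

These are the systems satisfying Hypotheses 1 and 3 of \cite{K}. We write $F^n(\omega,x)=(S^n\omega,f^n_\omega(x))$. Let $E$ be the set of endpoints of the $I_i$, and let $\cP_e(S)$ be the set of ergodic invariant probability measures $\nu$ with $\nu(E)=0$. The last condition excludes at most finitely many periodic orbits. The absolutely continuous invariant measure is $\mac$. By $P(u)$ we denote the pressure of a piecewise H\"older function $u$ on the topological Markov chain $\Sigma$ that codes $S$. See \cite{PP} for the standard facts on pressure, Gibbs measures and transfer operators.

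\subsection{The critical graph and its Lyapunov exponent}

Let $a^\pm(\omega)=\log f_\omega'(\pm1)$. For $\nu\in\cP_e(S)$ let $h_\nu$ be its entropy, and put
\[
\chi_\nu=\int\log|S'|\,d\nu,\qquad\lambda_\nu^\pm=\int a^\pm\,d\nu .
\]
As $P(-\log|S'|)=0$, we have $h_\nu\le\chi_\nu$. The two basins and the critical graph are
\[
\B^\pm=\{(\omega,x):f^n_\omega(x)\to\pm1\},\qquad\varphi_c(\omega)=\sup\{x:(\omega,x)\in\B^-\}.
\]
Clearly $f_\omega(\varphi_c(\omega))=\varphi_c(S\omega)$.

\begin{proposition}[{\cite{Jager,BM}, see \cite[Propositions 1.4 and 1.6]{K}}]\label{prop:known}
Let $F\in\cF_\alpha$ and $\nu\in\cP_e(S)$. Then $\lambda_\nu^-+\lambda_\nu^+<0$. For $\nu$-a.e.\ $\omega$, the point $(\omega,x)$ lies in $\B^-$ if $x<\varphi_c(\omega)$ and in $\B^+$ if $x>\varphi_c(\omega)$. For each sign, $\varphi_c=\pm1$ a.e.\ if $\lambda_\nu^\pm\ge0$, and $\varphi_c\ne\pm1$ a.e.\ if $\lambda^\pm_\nu<0$.
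\end{proposition}

We call $\nu$ \emph{interior} if both $\lambda^\pm_\nu$ are negative, and set
\[
\lambda_\nu^c=\int\log f_\omega'(\varphi_c(\omega))\,d\nu(\omega)\ \text{ if $\nu$ is interior},\qquad\lambda_\nu^c=0\ \text{ otherwise}.
\]
We shall mostly work in the coordinate $y=\xi(x)=\log\frac{1+x}{1-x}$, with
\[
g_\omega=\xi\circ f_\omega\circ\xi^{-1},\qquad y_c=\xi\circ\varphi_c .
\]
Translations of $y$ are M\"obius transformations of $x$, so composing with them preserves the sign of the Schwarzian derivative of $f_\omega$.

\section{Scaling exponents for intermingled basins}\label{sec:results}

\subsection{Intermingled basins}

From now on $F\in\cF_\alpha$ satisfies the following condition. It is Hypothesis 2 of \cite{K}, and it implies that the basins are intermingled \cite{BM}.

\begin{hypothesis}\label{hyp}
The measure $\mac$ is interior, and there are $\nu^-,\nu^+\in\cP_e(S)$ with $\lambda^-_{\nu^-}>0$ and $\lambda^+_{\nu^+}>0$.
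\end{hypothesis}

Since Gibbs measures are weakly dense, any invariant measures on $\Sigma$ may serve as $\nu^\pm$. Thus Kan's example, $S\omega=3\omega\bmod1$ and $f_\omega(x)=x+a(1-x^2)\cos2\pi\omega$ with $0<a<\frac12$, is covered, with $\alpha=1$.

The convex functions $p^\pm(t)=P(ta^\pm-\log|S'|)$ vanish at $0$, have negative slope there and tend to $+\infty$. Let $t^\pm$ be their positive zeros.

\begin{theorem}\label{th:tails}
For every interval $I\subseteq\I$ of positive length there is $C_I>0$ such that
\[
C_I^{-1}\epsilon^{t^\pm}\le m\{\omega\in I:|\varphi_c(\omega)\mp1|<\epsilon\}\le C_I\,\epsilon^{t^\pm}\qquad(0<\epsilon\le1).
\]
\end{theorem}

Theorem 1 of \cite{K} gives $\epsilon^{t^\pm+o(1)}$. The model for such power laws is the theory of Kesten \cite{Kesten} and Goldie \cite{Goldie} for independent random recursions.

\subsection{The stability index}

Let $\Sigma_\epsilon^\pm(\omega,x)$ be the proportion of area that $\B^\pm$ occupies in the $\epsilon$-neighbourhood of $(\omega,x)$ in $\I\times\J$, taken in the maximum norm. Following \cite{PA,K}, put
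\[
\sigma^\pm(\omega,x)=\lim_{\epsilon\to0}\frac{\log\Sigma^\pm_\epsilon(\omega,x)}{\log\epsilon},\qquad\sigma=\sigma^+-\sigma^- .
\]
Both $\sigma^\pm$ are nonnegative and one of them vanishes, so $\sigma$ determines them.

\begin{theorem}\label{th:index}
Let $\nu\in\cP_e(S)$, and write $\chi=\chi_\nu$ and $\lambda^\pm=\lambda^\pm_\nu$. For $\nu$-a.e.\ $\omega$, the limits $\sigma^\pm(\omega,x)$ exist for all $x$ listed below, and
\[
\chi\cdot\sigma(\omega,x)=\begin{cases}
t^-(\chi-\lambda^-)&\text{if }x=-1,\ \lambda^-\le\chi,\\
-(\lambda^--\chi)\min\{1,\,t^+|\lambda^+|/\lambda^-\}&\text{if }x=-1,\ \lambda^->\chi,\\
t^-|\lambda^-|&\text{if }-1<x<\varphi_c(\omega),\\
0&\text{if }x=\varphi_c(\omega)\in(-1,1)\text{ and \eqref{eq:cond} holds},\\
-t^+|\lambda^+|&\text{if }\varphi_c(\omega)<x<1,\\
(\lambda^+-\chi)\min\{1,\,t^-|\lambda^-|/\lambda^+\}&\text{if }x=1,\ \lambda^+>\chi,\\
-t^+(\chi-\lambda^+)&\text{if }x=1,\ \lambda^+\le\chi,
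\end{cases}
\]
where the condition in the middle line is
\begin{equation}\label{eq:cond}
\alpha=1,\quad\text{or}\quad\lambda^c_\nu\le\alpha\chi_\nu,\quad\text{or}\quad\nu=\mac .
\end{equation}
\end{theorem}

For $\alpha=1$ this list is exhaustive. For $\alpha<1$, condition \eqref{eq:cond} cannot be dropped, even for Gibbs measures.

\begin{proposition}\label{prop:sharp}
Let $F\in\cF_1$, and suppose that $\nu\in\cP_e(S)$ and $\alpha\in(0,1)$ violate \eqref{eq:cond}. Then there is $\tilde F\in\cF_\alpha$, with the same base map and the same exponents $\lambda^\pm,\lambda^c$ for all measures, for which
\[
\liminf_{\epsilon\to0}\frac{\log\Sigma_\epsilon^-(\omega,\tilde\varphi_c(\omega))}{\log\epsilon}>0
\]
on a set of positive $\nu$-measure.
\end{proposition}

\begin{remark}
Theorem 2 of \cite{K} covers, for Gibbs measures, lines 3 and 5, and lines 1 and 7 with strict inequality. It covers line 4 for $\nu=\mac$. A footnote there extends line 4 to Gibbs measures with $\lambda^c_\nu\ge\chi_\nu$; by Proposition~\ref{prop:sharp} this requires $\alpha=1$. A formula for line 2 is announced without proof in \cite[Remark 2.6d]{K}. It agrees with ours once its term $(t^+|\lambda^+|-1)^+$ is replaced by $(t^+|\lambda^+|/\lambda^--1)^+$.
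\end{remark}

\subsection{The uncertainty exponent}

The amounts of uncertain pairs in the plane, as in \cite{GMOY}, and on the line $\I\times\{x\}$, as in \cite{Ott93,K}, are
\begin{align*}
\Pi_\epsilon&=(2\epsilon)^{-2}\,m^4\{(z,\tilde z)\in\B^-\times\B^+:\|z-\tilde z\|_\infty<\epsilon\},\\
\Pi_{\epsilon,x}&=(2\epsilon)^{-1}\,m^2\{(\omega,\tom):(\omega,x)\in\B^-,\ (\tom,x)\in\B^+,\ |\omega-\tom|<\epsilon\}.
\end{align*}
We study both through the increments of the critical graph. For $q>0$ define
\[
\Delta_q(\epsilon)=\frac1{2\epsilon}\iint_{|\omega-\tom|<\epsilon}|\varphi_c(\omega)-\varphi_c(\tom)|^q\,d\omega\,d\tom,
\qquad
\phi(q)=1-\sup_{\nu\in\cP_e(S)}\frac{h_\nu-q\lambda_\nu^c}{\chi_\nu},
\]
and let $\phi_*=\phi(1)$.

The contribution of the non-interior measures can be computed in the base. Define $s^\pm(\theta)$ by $P(\theta a^\pm-(1-s^\pm(\theta))\log|S'|)=0$, that is,
\begin{equation}\label{eq:s}
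s^\pm(\theta)=\min_{\nu\in\cP_e(S)}\frac{\chi_\nu-h_\nu-\theta\lambda^\pm_\nu}{\chi_\nu}.
\end{equation}
This function is concave and analytic, vanishes at $0$ and $t^\pm$, and is positive in between. Let $\phi^\pm=s^\pm(\theta^\pm)$ be its maximum, so $0<\theta^\pm<t^\pm$. The derivative of $s^\pm$ is $-\lambda^\pm_\nu/\chi_\nu$, where $\nu$ is the Gibbs measure that minimizes \eqref{eq:s}. Hence the minimizer $\mu^\pm$ at $\theta^\pm$ has $\lambda^\pm_{\mu^\pm}=0$, and
\begin{equation}\label{eq:phipm}
\phi^\pm=1-\frac{h_{\mu^\pm}}{\chi_{\mu^\pm}}=1-\max\Big\{\frac{h_\nu}{\chi_\nu}:\lambda^\pm_\nu\ge0\Big\}.
\end{equation}
Numbers of this form occur as Hausdorff codimensions in \cite{KO,WW}. Put $\phi_\partial=\min\{\phi^-,\phi^+\}$. As Gibbs measures have positive entropy,
\begin{equation}\label{eq:split}
\phi(q)=\min\Big\{\phi_\partial,\ \inf_{\nu\text{ interior}}\frac{\chi_\nu-h_\nu+q\lambda^c_\nu}{\chi_\nu}\Big\}\le\phi_\partial<1 .
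\end{equation}

\begin{theorem}\label{th:unc}
For all $q>0$ we have $\phi(q)>0$. Moreover:
\begin{enumerate}[a)]
\item If $\alpha=1$, or more generally if $\phi_*<\alpha$, then
\[
\lim_{\epsilon\to0}\frac{\log\Pi_\epsilon}{\log\epsilon}=\lim_{\epsilon\to0}\frac{\log\int_\J\Pi_{\epsilon,x}\,dx}{\log\epsilon}=\phi_* .
\]
\item If $\phi(q)<\alpha q$, then $\lim_{\epsilon\to0}\log\Delta_q(\epsilon)/\log\epsilon=\phi(q)$. Otherwise the lower limit is at least $\alpha q$.
\end{enumerate}
\end{theorem}

\begin{remark}
The formula has the shape of the relation of Kantz and Grassberger \cite{KG} for chaotic repellers, and of Bedford's formula \cite{Bedford} for the box dimension of continuous repelling graphs. In our situation $\varphi_c$ oscillates between $-1$ and $1$ on every interval, so $\log f'_\omega(\varphi_c(\omega))$ cannot be treated as a H\"older potential. Keller \cite[Remark 2.7]{K} anticipated that the exponent of $\varphi_c$ would matter, and regarded this as an obstacle to a thermodynamic description in the base. Lemma~\ref{lem:pressure} identifies $\phi(q)$ as the zero of a pressure function of $F$ itself, with a continuous potential.
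\end{remark}

We turn to single lines. Let $\underline\phi_x$ and $\overline\phi_x$ be the lower and upper limits of $\log\Pi_{\epsilon,x}/\log\epsilon$ as $\epsilon\to0$. Theorem 3 of \cite{K} states that $\overline\phi_x\le\phi_K$, where $\phi_K$ is the largest $s$ such that
\[
P\big(rt^-a^-+(1-r)t^+a^+-(1-s)\log|S'|\big)=0\quad\text{for some }r\in[0,1].
\]

\begin{theorem}\label{th:lines}\mbox{}
\begin{enumerate}[a)]
\item For every $x\in(-1,1)$ we have $\overline\phi_x\le\phi_\partial\le\max\{\phi^-,\phi^+\}<\phi_K$.
\item Let $0<q\le1$. Then $\underline\phi_x\ge\min\{\phi(q),\alpha q\}$ outside a set of zero $q$-dimensional Hausdorff measure. In particular $\underline\phi_x\ge\min\{\phi_*,\alpha\}$ for Lebesgue-a.e.\ $x$.
\item Given $S$ and $L,\gamma>0$, there is $K>0$ with the following property. Suppose that $\alpha=1$, that the supremum norm and the piecewise Lipschitz constant of $\log f_\omega'(x)$ are at most $L$, and that $a^-+a^+\le-\gamma$. If $t=\min\{t^-,t^+\}<1/K$, then
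\[
\lim_{\epsilon\to0}\frac{\log\Pi_{\epsilon,x}}{\log\epsilon}=\phi_\partial=\phi_*
\]
for all $x$ outside a set of Hausdorff dimension at most $Kt$.
\end{enumerate}
\end{theorem}

\begin{remark}
Keep $S,L,\gamma$ fixed, and let $\lambda=\lambda^-_\mac$ tend to $0$ while the variance $\varsigma^2=(p^-)''(0)$ stays bounded away from $0$. The expansion
\[
P(\theta a^--(1-s)\log|S'|)=\theta\lambda+s\chi_\mac+\tfrac12\varsigma^2\theta^2+O(|\theta|^3+|s\theta|+s^2)
\]
shows that $t^-=O(|\lambda|)$, so that part c) applies. It also gives the common value there:
\[
\phi_*=\phi^-=\frac{\lambda^2}{2\varsigma^2\chi_\mac}+O(|\lambda|^3).
\]
The leading term is the formula of \cite{Ott93,Ott94}, whose diffusion constant is $\varsigma^2/2$.
\end{remark}

We do not determine the exponent of a single line outside the case $\phi_*=\phi_\partial$. The next example shows that it can depend on $x$, and that interior measures are needed in the formula for $\phi_*$.

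\begin{example}
Let $S\omega=N\omega\bmod1$ with $N$ large, and let $g$ be the map $\frac4\pi\arctan x$ written in the coordinate $y$. Put $g_\omega=g$ on the first $N-2$ Markov intervals, and $g_\omega=g+1$ and $g_\omega=g-1$ on the last two. With $a=\log\frac2\pi\in(-1,0)$, the functions $a^\pm$ take the values $a$, $a\mp1$ and $a\pm1$, so Hypothesis~\ref{hyp} holds. We have
\[
s^\pm(\theta)\log N=\theta|a|-\log\frac{N-2+2\cosh\theta}N,
\]
and $\theta=\log N$ gives $\phi_\partial\ge|a|-\log2/\log N$. For the uniform Bernoulli measure on the first $N-2$ intervals, $\varphi_c=0$ a.e. Hence $\phi_*\log N\le\log\frac N{N-2}+\log\frac4\pi$.

For a lower bound, let an interior $\nu$ give mass $\beta$ to the last two intervals. Then $\chi_\nu-h_\nu\ge\beta\log N-\log4$. By \eqref{eq:cob} below,
\[
0=\int(|y_c\circ S|-|y_c|)\,d\nu\ge(g(1)-1)\,\nu\{|y_c|>1\}-\beta .
\]
So either $\beta\ge(g(1)-1)/2>0$, or \eqref{eq:lc} gives $\lambda^c_\nu\ge\frac12\min_{[-1,1]}\log g'>0$. Thus $\phi_*$ has the exact order $1/\log N$.

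Finally, $g^n_\omega(0)=0$ on $(N-2)^n$ cylinders of length $N^{-n}$. By \eqref{eq:cyl} below, $\overline\phi_0\log N\le\log\frac N{N-2}$. For large $N$ we conclude that $\overline\phi_0<\phi_*<\phi_\partial$, whereas $\underline\phi_x\ge\phi_*$ for a.e.\ $x$.
\end{example}

\section{Proofs}\label{sec:proofs}

The letters $c,C$ denote positive constants that may change from line to line, and $\asymp$ means equality up to such factors. Conjugation by $x\mapsto-x$ exchanges the two boundaries, so symmetric statements are proved for one sign only. The countable set $\bigcup_nS^{-n}E$ is ignored.

\subsection{Distortion estimates}

An \emph{$n$-cylinder} is a nondegenerate interval $Z=\bigcap_{j<n}S^{-j}I_{i_j}$, and the $0$-cylinder is $\I$. Let $Z_n(\omega)$ be the $n$-cylinder containing $\omega$, and let $m_Z$ be normalized Lebesgue measure on $Z$. The set $S^nZ$ is a union of Markov intervals. For $\omega,\tom\in Z$, $j\le n$ and Borel sets $B$, the classical distortion bounds read
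\begin{equation}\label{eq:base}
|Z|\asymp|(S^n)'(\omega)|^{-1},\quad|S^j\omega-S^j\tom|\asymp|(S^j)'(\omega)|\,|\omega-\tom|,\quad m_Z(S^{-n}B)\asymp m(B\cap S^nZ).
\end{equation}
The sums $A_n^\pm=\sum_{j<n}a^\pm\circ S^j$ oscillate by at most $C$ on $Z$.

We also use a standard fact. If $\nu$ is ergodic, $u$ is measurable and finite a.e., and $u\circ S-u$ is bounded above, then
\begin{equation}\label{eq:cob}
\int(u\circ S-u)\,d\nu=0\quad\text{and}\quad u\circ S^n=o(n)\quad\nu\text{-a.e.}
\end{equation}
Indeed, $(u\circ S^n-u)/n$ tends to the integral almost everywhere, and to $0$ in measure.

Part a) of the next lemma is an infinitesimal form of the Koebe principle; compare \cite[Section IV.1]{dMvS}.

\begin{lemma}\label{lem:g}\mbox{}
\begin{enumerate}[a)]
\item $|(\log g_\omega')'|<g_\omega'-1$. In particular $g_\omega'>1$.
\item $|g_\omega-g_\tom|+|\log g'_\omega-\log g'_\tom|\le C|\omega-\tom|^\alpha$ if $\omega,\tom$ lie in the same Markov interval.
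\item For all $y\in\R$ we have $\log g_\omega'(y)\le Ce^{-\alpha|y|}$ and
\[
0<g_\omega(y)-y-a^-(\omega)\le Ce^{\alpha y},\qquad0<y-g_\omega(y)-a^+(\omega)\le Ce^{-\alpha y}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $k=g_\omega^{-1}$. The map $H(u)=e^{k(\log u)}$ of $(0,\infty)$ is M\"obius conjugate to $f_\omega^{-1}$, so it has positive Schwarzian derivative. Thus $(H')^{-1/2}$ is strictly concave and positive on a half-line, which forces $H''<0$. As $H'(e^y)=e^{k(y)-y}k'(y)$, this means $k''/k'<1-k'$. The same argument for $-k(-y)$ gives $-k''/k'<1-k'$. Now use $(\log g_\omega')'=-g_\omega'\cdot(k''/k')\circ g_\omega$.

b), c) Let $b_\omega^\pm(x)=\log\frac{1\mp f_\omega(x)}{1\mp x}$. For $y=\xi(x)$,
\[
g_\omega(y)-y=b_\omega^-(x)-b_\omega^+(x),\qquad\log g_\omega'(y)=\log f_\omega'(x)-b_\omega^-(x)-b_\omega^+(x).
\]
Each $b^\pm_\omega(x)$ is the logarithm of an average of $f_\omega'$. It is therefore bounded and $\alpha$-H\"older in $\omega$, uniformly in $x$, which proves b). Further, $b_\omega^-(x)$ and $\log f_\omega'(x)$ equal $a^-(\omega)+O((1+x)^\alpha)$, while $b^+_\omega(x)=O(1+x)$ and $1+x\le2e^y$. Together with the mirror statements this gives the upper bounds in c). The lower bounds follow because $g_\omega(y)-y$ is strictly increasing.
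\end{proof}

The bounded function $\log g_\omega'(y_c(\omega))-\log f'_\omega(\varphi_c(\omega))$ is the coboundary of $\log\xi'(\varphi_c)$. So \eqref{eq:cob} gives, for interior $\nu$,
\begin{equation}\label{eq:lc}
\lambda_\nu^c=\int\log g_\omega'(y_c(\omega))\,d\nu(\omega)>0 .
\end{equation}
We write $k^n_\omega=(g^n_\omega)^{-1}$ and $\Lambda_n(\omega)=(g^n_\omega)'(y_c(\omega))$.

\begin{lemma}\label{lem:dist}
There is $D>0$ such that for all $\omega,\tom$ in a common $n$-cylinder and all $y,z,\tilde z\in\R$,
\begin{gather}
|k^n_\omega(z)-k^n_\tom(\tilde z)|+\Big|\log\frac{(k^n_\omega)'(z)}{(k^n_\tom)'(\tilde z)}\Big|\le|z-\tilde z|+D,\label{eq:back}\\
g^n_\omega(y-D)\le g^n_\tom(y)\le g^n_\omega(y+D),\label{eq:sandwich}\\
|k^n_\tom(g^n_\omega(y))-y|\le C|\omega-\tom|^\alpha\sum_{j<n}\frac{|(S^j)'(\omega)|^\alpha}{(g^j_\omega)'(y)}.\label{eq:hor}
\end{gather}
\end{lemma}

\begin{proof}
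Put $g_j=g_{S^j\omega}$, $z_n=z$ and $z_j=g_j^{-1}(z_{j+1})$, and define $\tilde g_j,\tilde z_j$ in the same way from $\tom,\tilde z$. Let $d_j=|z_j-\tilde z_j|$ and $\delta_j=|S^j\omega-S^j\tom|^\alpha$, so that $\sum_{j<n}\delta_j\le C$. Integrating Lemma~\ref{lem:g}a) gives
\[
|\log g_j'(z_j)-\log g_j'(\tilde z_j)|\le|g_j(z_j)-g_j(\tilde z_j)|-d_j .
\]
By Lemma~\ref{lem:g}b) it follows that
\[
|\log g_j'(z_j)-\log\tilde g_j'(\tilde z_j)|\le d_{j+1}-d_j+C\delta_j .
\]
Summing over $j$ proves \eqref{eq:back}. The choice $z=\tilde z=g^n_\tom(y)$ gives \eqref{eq:sandwich}.

For \eqref{eq:hor} take $z=\tilde z=g^n_\omega(y)$. Then all $d_j\le D$ by \eqref{eq:back}. The points $w_j=k^j_\omega(\tilde z_j)$ lead from $w_0=k^n_\tom(z)$ to $w_n=y$. We have $w_{j+1}=k^j_\omega(g_j^{-1}\tilde g_j(\tilde z_j))$ and $|g_j^{-1}\tilde g_j(\tilde z_j)-\tilde z_j|\le C\delta_j$. By \eqref{eq:back}, $(k^j_\omega)'\le C/(g^j_\omega)'(y)$ at bounded distance from $z_j$. Hence $|w_{j+1}-w_j|\le C\delta_j/(g^j_\omega)'(y)$, and \eqref{eq:base} finishes the proof.
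\end{proof}

\begin{remark}
Lemma~\ref{lem:dist} replaces the forward estimates in \cite[Remark 3.1 and Lemma 3.3]{K}, which need some domination of the fibre maps by $S$. At an interior fixed point with $f_\omega'>|S'|$ and $\partial_\omega f_\omega\ne0$, for instance, the images of a horizontal segment have unbounded slopes. We use no result that rests on those estimates.
\end{remark}

\begin{lemma}\label{lem:lin}
We always have $y+A_n^-(\omega)\le g^n_\omega(y)\le y-A_n^+(\omega)$. There is $c_0>0$ such that
\begin{equation}\label{eq:lin}
\sum_{j<n}e^{\alpha(y+A_j^-(\omega))}\le c_0\quad\Longrightarrow\quad g^n_\omega(y)\le y+A_n^-(\omega)+1 .
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:g}c). If the conclusion of \eqref{eq:lin} holds at all times $j<n$, the same lemma gives
\[
g^n_\omega(y)-y-A^-_n(\omega)\le Ce^\alpha\sum_{j<n}e^{\alpha(y+A^-_j(\omega))}.
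\]
So \eqref{eq:lin} follows by induction, with $c_0=(Ce^\alpha)^{-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:tails}}

Write $t=t^-$. It suffices to show that $m\{\omega\in I:y_c(\omega)<-R\}\asymp e^{-tR}$ for large integers $R$. Let $\mu$ be the Gibbs measure of $ta^--\log|S'|$, so $\lambda^-_\mu=(p^-)'(t)>0$. For an $n$-cylinder $Z$ put $A(Z)=\inf_ZA^-_n$. The Gibbs property says that
\begin{equation}\label{eq:gibbs}
|Z|\asymp e^{-tA(Z)}\mu(Z).
\end{equation}

\emph{Lower bound.} Fix a cylinder $Z^*\subseteq I$. As $y_c$ is finite $m$-a.e., there is $M>0$ such that $\{y_c<M\}$ has positive measure in each Markov interval. Stop at the first $n$ with $A(Z_n(\omega))\ge R+M$. For large $R$, the stopped cylinders in $Z^*$ partition $Z^*$ modulo $\mu$, and they satisfy $A(Z)\le R+C$. By \eqref{eq:gibbs} their total length is at least $ce^{-tR}\mu(Z^*)$. On such a cylinder, $y_c\circ S^n<M$ implies $y_c<-R$ by Lemma~\ref{lem:lin}. By \eqref{eq:base} this event has $m_Z$-measure at least $c$.

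\emph{Upper bound.} For $l\in\mathbb Z$ let $N_l(\omega)$ be the number of $n\ge0$ with $A(Z_n(\omega))\in[l,l+1)$. The cylinders on which this happens for the first time are disjoint, so their total length is at most $Ce^{-tl}$. If $\omega$ lies in such an $n$-cylinder and $N_l(\omega)>r$, then $A_j^-(S^n\omega)\ge-C$ for some $j\ge r$. With $\beta=-p^-(t/2)>0$,
\[
m\{A^-_j\ge-C\}\le C\int e^{tA_j^-/2}\,dm\le Ce^{-\beta j}.
\]
Hence $m\{N_l>r\}\le Ce^{-tl-\beta r}$ for all integers $r\ge0$.

Fix an integer $r_0\ge(t+1)/\beta$. Outside a set of measure $Ce^{-tR}$ we have $N_l=0$ for all $l\ge R$, and $N_{R-i}\le r_0i$ for all $i\ge1$. For such $\omega$,
\[
\sum_{j\ge0}e^{\alpha A^-_j(\omega)}\le C\sum_{i\ge1}i\,e^{\alpha(R-i)}\le Ce^{\alpha R}.
\]
Thus $A^-_n(\omega)\to-\infty$, and \eqref{eq:lin} applies for all $n$ to $y=-R-C'$ with a suitable constant $C'$. So $y_c(\omega)\ge-R-C'$. \qed

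\medskip
We shall use the theorem in the following form, obtained with \eqref{eq:base}. Uniformly over all $n$, all $n$-cylinders $Z$ and all $z\in\R$,
\begin{equation}\label{eq:cyl}
m_Z\{y_c\circ S^n<z\}\asymp\min\{1,e^{t^-z}\},\qquad m_Z\{y_c\circ S^n>z\}\asymp\min\{1,e^{-t^+z}\}.
\end{equation}

\subsection{Proof of Theorem~\ref{th:index}}

As in \cite{K14,K}, we iterate a small neighbourhood until it has unit width and then apply the tail estimate. Let $d(\omega)=\operatorname{dist}(\omega,E)$. The Markov property gives $d\circ S\le Cd$, so \eqref{eq:cob} applies to $\log d$. For interior $\nu$ it also applies to $y_c$. Hence $\nu$-a.e.\ $\omega$ satisfies
\[
\log|(S^n)'(\omega)|=n\chi+o(n),\qquad A^\pm_n(\omega)=n\lambda^\pm+o(n),\qquad\log d(S^n\omega)=o(n),
\]
and, if $\nu$ is interior, $y_c(S^n\omega)=o(n)$ and $\log\Lambda_n(\omega)=n\lambda^c_\nu+o(n)$. Fix such an $\omega$ whose orbit also satisfies the conclusions of Proposition~\ref{prop:known}.

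By \eqref{eq:base}, both the length of $Z_n(\omega)$ and the distance from $\omega$ to its endpoints are $e^{-n\chi+o(n)}$. So $[\omega-\epsilon,\omega+\epsilon]$ lies between two such cylinders, both of length $\epsilon^{1+o(1)}$. Let $\epsilon_n=e^{-n\chi+o(n)}$ be an arbitrary sequence, let $J_n=\J\cap[x-\epsilon_n,x+\epsilon_n]$, and let $Q_n^\pm$ be the proportion of $\B^\pm$ in $Z_n(\omega)\times J_n$. It is enough to show that $-\frac1n\log Q^\pm_n$ converges to the asserted value of $\chi\sigma^\pm$. Up to a null set, $(\tom,\tilde x)\in\B^+$ if and only if $y_c(S^n\tom)<g^n_\tom(\xi(\tilde x))$, and similarly for $\B^-$.

\medskip
(A) \emph{The case $-1<x<\varphi_c(\omega)$.} Here $\lambda^-<0$. By Lemma~\ref{lem:g}c), every fibre orbit over $\omega$ that tends to $-\infty$ equals $n\lambda^-+o(n)$. On the other hand $y_c(S^n\omega)$ is $o(n)$ or $+\infty$. So we can fix $N$ such that $z=g^N_\omega(\xi(x))$ satisfies $z+D+1<y_c(S^N\omega)$. For large $n$, the values of $g^N$ on $Z_n(\omega)\times\xi(J_n)$ lie in $[z-1,z+1]$. By \eqref{eq:sandwich}, those of $g^n$ lie between the two numbers
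\[
g^{n-N}_{S^N\omega}(z\pm(D+1))=n\lambda^-+o(n).
\]
Now \eqref{eq:cyl} gives $Q_n^+=e^{nt^-\lambda^-+o(n)}$, and therefore $Q_n^-\to1$.

\medskip
(B) \emph{The case $x=-1$.} We claim that for $b>0$
\begin{equation}\label{eq:G}
\lim_{n\to\infty}\frac1ng^n_\omega(-bn)=G(b):=\begin{cases}\lambda^--b&\text{if }b\ge\lambda^-,\\|\lambda^+|(1-b/\lambda^-)&\text{if }b<\lambda^-.\end{cases}
\end{equation}
For $b>\lambda^-$ this is immediate from Lemma~\ref{lem:lin}.

For $b<\lambda^-$ we have $\lambda^+<0$. Put $z_j=g^j_\omega(-bn)$ and $j_\pm=\lfloor(b/\lambda^-\pm\eta)n\rfloor$, with $\eta>0$ small. For large $n$, Lemma~\ref{lem:lin} gives $z_{j_-}\le0$ and $z_{j_+}\ge\eta\lambda^-n/2$. Apply the first claim of that lemma from time $j_-$, and the mirror image of \eqref{eq:lin} from time $j_+$. This yields
\[
A^+_{j_+}(\omega)-A^+_n(\omega)\le z_n\le A^+_{j_-}(\omega)-A_n^+(\omega).
\]
Letting $n\to\infty$ and then $\eta\to0$ proves \eqref{eq:G}. The case $b=\lambda^-$ follows by monotonicity.

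By monotonicity, continuity of $G$ and \eqref{eq:sandwich}, also $\frac1ng^n_\tom(\xi(-1+e^{-bn}))\to G(b)$. The convergence is uniform for $\tom\in Z_n(\omega)$ and for $b$ in compact subsets of $(0,\infty)$. Apply \eqref{eq:cyl} on the slice at height $-1+e^{-bn}$ and integrate over the slices. Those with $b\ge b_1$ have total relative weight $e^{-n(b_1-\chi)+o(n)}$ and can be neglected for large $b_1$. We obtain
\begin{align*}
-\tfrac1n\log Q_n^+&\to\min_{b\ge\chi}\big(b-\chi+t^-\max\{-G(b),0\}\big)=t^-\max\{\chi-\lambda^-,0\},\\
-\tfrac1n\log Q_n^-&\to\min_{b\ge\chi}\big(b-\chi+t^+\max\{G(b),0\}\big).
\end{align*}
The last minimum is $0$ if $\lambda^-\le\chi$. Otherwise it is attained at $b=\chi$ or at $b=\lambda^-$, and it equals $(\lambda^--\chi)\min\{1,t^+|\lambda^+|/\lambda^-\}$.

\medskip
(C) \emph{The case $x=\varphi_c(\omega)\in(-1,1)$.} By symmetry it suffices to prove $Q_n^+=e^{o(n)}$. Write $y_j=y_c(S^j\omega)$, fix $\eta>0$ and put $N=n+\lfloor\eta n\rfloor$. For $\tom\in Z_N(\omega)$, \eqref{eq:hor} gives
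\[
|k^n_\tom(y_n)-y_0|\le e^{-\alpha\chi\eta n+o(n)}\max\{e^{-n\lambda^c_\nu},e^{-n\alpha\chi}\}.
\]
If $\alpha=1$ or $\lambda^c_\nu\le\alpha\chi$, this is $o(\Lambda_n(\omega)^{-1}+\epsilon_n)$. By \eqref{eq:back}, $k^n_\tom(y_n)-k^n_\tom(y_n-1)\ge c/\Lambda_n(\omega)$. Hence $k^n_\tom(y_n-1)\le y_0+o(\epsilon_n)$.

For large $n$ it follows that $g^n\ge y_n-1$ on $Z_N(\omega)\times\xi([x+\epsilon_n/2,x+\epsilon_n])$, and so $g^N\ge-C\eta n$ there. Since $|Z_N(\omega)|\ge e^{-C\eta n}|Z_n(\omega)|$, \eqref{eq:cyl} gives $Q_n^+\ge e^{-C\eta n}$, with $C$ independent of $\eta$. Let $\eta\to0$.

It remains to treat $\nu=\mac$. In each $n$-cylinder $Z$, the points $\omega$ with $m_Z\{\varphi_c\le\varphi_c(\omega)\}\le n^{-2}$ form a set of $m_Z$-measure at most $n^{-2}$. By the Borel--Cantelli lemma, $m$-a.e.\ $\omega$ has $Q^+_n\ge n^{-2}/2$ for all large $n$. \qed

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
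As $\lambda^c_\nu>0$, the measure $\nu$ is interior. Choose a Lipschitz function $u$ with $\int u\,d\nu\ne\int u\,d\mac$. By Egorov's theorem there is a compact set $X$ of points as above, with $\nu(X)>0$, on which $\frac1n\log d\circ S^n$ and the Birkhoff averages of $u$ and $\log|S'|$ converge uniformly. Put
\[
v=\operatorname{dist}(\cdot,X)^\alpha,\qquad\tilde g_\omega(y)=g_\omega(y+v(\omega))-v(S\omega).
\]
This defines $\tilde F\in\cF_\alpha$ with the same exponents as $F$ and with critical graph $\tilde y_c=y_c-v$.

Let $\omega\in X$, and keep the notation of (C), so $\tilde y_c(\omega)=y_0$. On every $N$-cylinder that meets $X$, the average of $u\circ S^j$ over $n\le j<N$ is $\int u\,d\nu+o(1)$. Deviations of Birkhoff averages from $\int u\,d\mac$ have exponentially small Lebesgue measure. So by \eqref{eq:base} these cylinders fill an exponentially small proportion of $Z_n(\omega)$. By \eqref{eq:cyl}, so does the set $\{y_c\circ S^n>y_n+\eta n\}$.

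Every other $\tom\in Z_n(\omega)$ satisfies $v(\tom)\ge e^{-\alpha\chi N+o(n)}$, by the uniformity on $X$. Lemma~\ref{lem:dist}, applied to $F\in\cF_1$, gives
\[
y_c(\tom)\le k^n_\tom(y_n+\eta n)\le y_0+e^{-n\min\{\chi,\lambda^c_\nu\}+\eta n+o(n)}.
\]
Choose $\eta$ with $\alpha\chi(1+\eta)<\min\{\chi,\lambda_\nu^c\}-\eta$. Then $\tilde y_c(\tom)$ lies below $\xi(J_n)$ for large $n$. Hence $Q_n^-$, formed for $\tilde F$, decays exponentially.
\end{proof}

\subsection{Proof of Theorem~\ref{th:unc}}

Fix $q>0$. Let $V(y)=e^{\theta^-y}$ for $y\le0$ and $V(y)=e^{-\theta^+y}$ for $y\ge0$, and put
\[
\Psi_s(\omega,y)=-(1-s)\log|S'(\omega)|-q\log g_\omega'(y)+\log\frac{V(g_\omega(y))}{V(y)}.
\]
The map $F$ extends to a continuous map of the compact space $\Sigma\times[-\infty,\infty]$. By Lemma~\ref{lem:g}, $\Psi_s$ extends continuously too, with values $\theta^\pm a^\pm-(1-s)\log|S'|$ at $y=\pm\infty$. Let $P_F$ denote topological pressure for this extension.

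\begin{lemma}\label{lem:pressure}
The number $\phi(q)$ is positive and is the unique zero of the increasing function $s\mapsto P_F(\Psi_s)$.
\end{lemma}

\begin{proof}
Let $\mu$ be $F$-invariant, with projection $\nu$ to $\Sigma$. By monotonicity, an $(n,\delta)$-separated subset of a fibre has $O(n/\delta)$ points. So the fibres have zero topological entropy, and $h_\mu(F)=h_\nu$ by \cite{LW}. For ergodic $\mu$ write
\[
h_\mu(F)+\int\Psi_s\,d\mu=(s-r_\mu)\chi_\nu ,
\]
where $r_\mu$ does not depend on $s$. There are three cases.
\begin{enumerate}[(i)]
\item $\mu$ is carried by $\{y=\pm\infty\}$. Then $r_\mu=(\chi_\nu-h_\nu-\theta^\pm\lambda^\pm_\nu)/\chi_\nu\ge\phi^\pm$, with equality for $\nu=\mu^\pm$.
\item $\mu$ is carried by $\Sigma\times\R$ and $\nu\in\cP_e(S)$. By recurrence $\mu(\B^\pm)=0$. So Proposition~\ref{prop:known} shows that $\mu$ lives on the graph of $y_c$ and that $\nu$ is interior. The last term of $\Psi_s$ integrates to zero as in \eqref{eq:cob}, and \eqref{eq:lc} gives $r_\mu=(\chi_\nu-h_\nu+q\lambda^c_\nu)/\chi_\nu>0$. Every interior $\nu$ arises in this way.
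\item $\mu$ is carried by $\Sigma\times\R$ and $\nu$ is a periodic measure coding an orbit in $E$. Then $h_\nu=0$, so $r_\mu\ge1$.
\end{enumerate}
By \eqref{eq:split}, $\inf_\mu r_\mu=\phi(q)$. As $\chi_\nu\asymp1$, the variational principle \cite[Chapter 9]{Walters} shows that $P_F(\Psi_s)$ has the sign of $s-\phi(q)$. Finally, $\mu\mapsto h_\mu(F)=h_\nu$ is upper semicontinuous. So $P_F(\Psi_0)=-r_\mu\chi_\nu<0$ for some ergodic $\mu$, and $\phi(q)>0$.
\end{proof}

\begin{lemma}\label{lem:upper}
If $0<s<\min\{\phi(q),\alpha q\}$, then $\Delta_q(\epsilon)\le C|\log\epsilon|^{2q}\epsilon^s$ for small $\epsilon$.
\end{lemma}

\begin{proof}
For an $n$-cylinder $Z$ let
\[
W(Z)=\sup_{\omega\in Z,\ z\in\R}\big((k^n_\omega)'(z)\big)^qV(z).
\]
As $V\le1$, we have $|Z|^{1-s}W(Z)\le C\sup_{Z\times\R}\exp\sum_{j<n}\Psi_s\circ F^j$. Points over different $n$-cylinders are $(n,\delta)$-separated for a fixed $\delta$, and $P_F(\Psi_s)<0$. Summing over the cylinders of all depths, we therefore get
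\begin{equation}\label{eq:sum}
\sum_Z|Z|^{1-s}W(Z)<\infty .
\end{equation}

We approximate $y_c$ by step functions. For $l\ge0$ let $\cU_l$ be the partition of $\I$ into the cylinders $Z_n(\omega)$, where $n$ is minimal with $|Z_n(\omega)|\le2^{-l}$. Their lengths are $\asymp2^{-l}$ and their depths are at most $C(l+1)$. Choose a point $\omega_Z$ in each $Z\in\cU_l$, and put $u_l=k^n_{\omega_Z}(0)$ on $Z$. In particular $u_0=0$.

Let $\omega\in Z\in\cU_l$ and $y_j=y_c(S^j\omega)$. We estimate $|y_0-k^n_{\omega_Z}(y_n)|$ by \eqref{eq:hor}, using $\Lambda_j(\omega)^{-q}\le W(Z_j(\omega))/V(y_j)$. We estimate $|k^n_{\omega_Z}(y_n)-k^n_{\omega_Z}(0)|$ by the mean value theorem, using $V\ge V(y_n)$ between $0$ and $y_n$. The result is
\[
|y_c(\omega)-u_l(\omega)|\le C\sum_{j=0}^n\Big(\frac{2^{-l}}{|Z_j(\omega)|}\Big)^\alpha(1+|y_j|)\Big(\frac{W(Z_j(\omega))}{V(y_j)}\Big)^{1/q}.
\]
Because $\theta^\pm<t^\pm$, the function $(1+|y_c|)^q/V(y_c)$ is Lebesgue integrable by Theorem~\ref{th:tails}. Take $q$-th powers, using $(\sum_{i=1}^rb_i)^q\le r^q\sum_i b_i^q$, and integrate with the help of \eqref{eq:base}. By \eqref{eq:sum} and $s<\alpha q$,
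\begin{equation}\label{eq:approx}
\int|y_c-u_l|^q\,dm\le C(l+1)^q\sum_{|Z|\ge c2^{-l}}\Big(\frac{2^{-l}}{|Z|}\Big)^{\alpha q}|Z|\,W(Z)\le C(l+1)^q\,2^{-ls}.
\end{equation}

The last step is the usual passage from approximation rates to moduli of continuity. Let $\Delta[u]$ be defined like $\Delta_q(\epsilon)$, with $u$ in place of $\varphi_c$. Always $\Delta[u]\le C\int|u|^q\,dm$. If $u$ is constant on the elements of $\cU_l$, then only points within $\epsilon$ of their endpoints contribute, so $\Delta[u]\le C\epsilon2^l\int|u|^q\,dm$. Choose $\ell$ with $2^{-\ell-1}<\epsilon\le2^{-\ell}$ and write
\[
y_c=(y_c-u_\ell)+\sum_{l=1}^\ell(u_l-u_{l-1}).
\]
Since $\xi^{-1}$ is a contraction and $s<1$, \eqref{eq:approx} gives
\[
\Delta_q(\epsilon)\le\Delta[y_c]\le C(\ell+1)^{2q}\Big(2^{-\ell s}+\epsilon\sum_{l\le\ell}2^{l(1-s)}\Big)\le C|\log\epsilon|^{2q}\epsilon^s.\qedhere
\]
\end{proof}

The two lower bounds rest on the same count. Let $\nu\in\cP_e(S)$, let $\eta>0$ be small, and let $G_n$ be sets with $\nu(G_n)\ge\frac12$ for large $n$. Put $n=\lceil|\log\epsilon|/(\chi_\nu-\eta)\rceil$. For small $\epsilon$, the theorems of Birkhoff and Shannon--McMillan--Breiman provide at least $e^{n(h_\nu-\eta)}$ $n$-cylinders that meet $G_n$ and satisfy $e^{-n(\chi_\nu+\eta)}\le|Z|\le\epsilon$. This family $\mathcal Z$ satisfies
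\begin{equation}\label{eq:count}
\epsilon^{-1}\sum_{Z\in\mathcal Z}|Z|^2\ge c\,e^{-n(\chi_\nu-h_\nu+4\eta)}.
\end{equation}

\begin{lemma}\label{lem:boundary}
For every $R>0$,
\[
\epsilon^{-1}m^2\{(\omega,\tom):|\omega-\tom|<\epsilon,\ y_c(\omega)>R,\ y_c(\tom)<-R\}\ge\epsilon^{\phi_\partial+o(1)} .
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to prove this with $\phi^-$ in place of $\phi_\partial$. Apply the count to $\nu=\mu^-$ and $G_n=\{\max_{j\le n}|A_j^-|\le\eta n\}$. Here $\nu(G_n)\to1$ because $\lambda^-_{\mu^-}=0$. The constants below do not depend on $\eta$.

Let $\lambda=\lambda^+_{\nu^+}>0$ and $l=\lceil6\eta n/\lambda\rceil$. For each $Z\in\mathcal Z$ there is an $(l+n)$-cylinder $Z'$ with $S^lZ'=Z$ on which $A_l^+\ge3\eta n$. To obtain it, follow the itinerary of a $\nu^+$-typical point and use a connecting word of fixed length to reach $Z$. The cylinders $Z'$ are disjoint, and $e^{-C\eta n}|Z|\le|Z'|\le\epsilon$.

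For $\omega\in Z'$ and large $n$, Lemma~\ref{lem:lin} gives $-C\eta n\le g^l_\omega(\pm R)\le R-3\eta n$. Applying it again during the next $n$ steps gives $-C\eta n\le g^{l+n}_\omega(\pm R)\le0$. By \eqref{eq:cyl},
\[
m_{Z'}\{y_c>R\}\ge c,\qquad m_{Z'}\{y_c<-R\}\ge e^{-C\eta n}.
\]
Sum over the squares $Z'\times Z'$, use \eqref{eq:count} and \eqref{eq:phipm}, and let $\eta\to0$.
\end{proof}

\begin{lemma}\label{lem:interior}
If $\nu$ is interior and $\lambda_\nu^c<\alpha\chi_\nu$, then
\[
\limsup_{\epsilon\to0}\frac{\log\Delta_q(\epsilon)}{\log\epsilon}\le\frac{\chi_\nu-h_\nu+q\lambda^c_\nu}{\chi_\nu}.
\]
\end{lemma}

\begin{proof}
The function $\zeta=\log\Lambda_1-\alpha\log|S'|$ has negative $\nu$-integral. Put
\[
R_n=\sum_{j<n}\exp\sum_{i=j}^{n-1}\zeta\circ S^i .
\]
In the natural extension of $(S,\nu)$, $R_n\circ S^{-n}$ is a partial sum of the a.e.\ convergent series $\sum_{j\ge1}\exp\sum_{i=1}^j\zeta\circ S^{-i}$. So the distributions of the $R_n$ are tight. We can therefore fix $M$ such that, for large $n$, the set
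\[
G_n=\{|y_c|\le M,\ |y_c\circ S^n|\le M,\ R_n\le M,\ \Lambda_n\le e^{n(\lambda^c_\nu+\eta)}\}
\]
has measure at least $\frac12$.

Let $Z\in\mathcal Z$ and choose $\omega\in Z\cap G_n$. Write $y_j=y_c(S^j\omega)$, $\Lambda=\Lambda_n(\omega)$ and $c_1=e^{-D-1}$. By \eqref{eq:hor} and \eqref{eq:back}, all $\tom\in Z$ satisfy
\[
|k^n_\tom(y_n)-y_0|\le\frac{CM}\Lambda\,|S^n\omega-S^n\tom|^\alpha,\qquad|k^n_\tom(y_n\pm1)-k^n_\tom(y_n)|\ge\frac{c_1}\Lambda .
\]
Fix $N$, depending on $M$ but not on $n$ or $Z$, such that the first bound is at most $c_1/(2\Lambda)$ on $Z'=Z_{n+N}(\omega)$. For $\tom\in Z'$ and either sign we get
\[
\pm y_c(S^n\tom)>M+1\quad\Longrightarrow\quad\pm(y_c(\tom)-y_0)\ge c_1/(2\Lambda).
\]
Since $|y_c\circ S^{n+N}-y_c\circ S^n|\le CN$, both events on the left have $m_{Z'}$-measure at least $c$ by \eqref{eq:cyl}. As $|y_0|\le M$ and $\Lambda\ge1$, the values of $\varphi_c$ on these two events differ by at least $c/\Lambda$. Also $|Z'|\ge c|Z|$. So \eqref{eq:count} gives
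\[
\Delta_q(\epsilon)\ge c\,e^{-n(\chi_\nu-h_\nu+q\lambda^c_\nu+(4+q)\eta)},
\]
and we let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unc}]
Lemma~\ref{lem:pressure} gives $\phi(q)>0$, and Lemma~\ref{lem:upper} shows that the lower limit in b) is at least $\min\{\phi(q),\alpha q\}$.

Suppose $\phi(q)<\alpha q$. If $\phi(q)=\phi_\partial$, the matching bound is Lemma~\ref{lem:boundary} with $R=1$. Otherwise, by \eqref{eq:split}, $\phi(q)$ is the infimum of those values $(\chi_\nu-h_\nu+q\lambda^c_\nu)/\chi_\nu$, with $\nu$ interior, that are less than $\alpha q$. As $h_\nu\le\chi_\nu$, these measures have $\lambda^c_\nu<\alpha\chi_\nu$. So Lemma~\ref{lem:interior} applies to them, which proves b).

By Fubini's theorem, $\int\Pi_{\epsilon,x}\,dx=\frac12\Delta_1(\epsilon)$. For $a,b\in\J$ we have, uniformly,
\[
(2\epsilon)^{-1}m^2\{(x,\tilde x)\in\J^2:x<a,\ \tilde x>b,\ |x-\tilde x|<\epsilon\}=\max\{a-b,0\}+O(\epsilon).
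\]
Taking $a=\varphi_c(\omega)$ and $b=\varphi_c(\tom)$ gives $\Pi_\epsilon=\frac12\Delta_1(\epsilon)+O(\epsilon)$. Since $\phi_*<1$, part a) follows from b).
\end{proof}

\subsection{Proof of Theorem~\ref{th:lines}}

a) Lemma~\ref{lem:boundary} with $R>|\xi(x)|$ gives $\overline\phi_x\le\phi_\partial$. For the comparison with $\phi_K$, let $r=(\theta^-+t^+)/(t^-+t^+)\in(0,1)$. Then
\[
rt^-a^-+(1-r)t^+a^+-(1-\phi^-)\log|S'|=\big[\theta^-a^--(1-\phi^-)\log|S'|\big]+(1-r)t^+(a^-+a^+).
\]
The potential in brackets has pressure zero. Evaluate the pressure of the left side at its Gibbs measure $\nu$. As $\lambda_\nu^-+\lambda_\nu^+<0$, it is strictly negative. Hence $\phi_K>\phi^-$, and likewise $\phi_K>\phi^+$.

\medskip
b) Let $s=\min\{\phi(q),\alpha q\}$. Because $\epsilon\Pi_{\epsilon,x}$ is monotone in $\epsilon$, we may compute $\underline\phi_x$ along $\epsilon=2^{-l}$. Suppose that the Borel set $\{x:\underline\phi_x<s\}$ has positive $q$-dimensional Hausdorff measure. By Frostman's lemma \cite[Theorem 8.8]{Mattila} it carries a nonzero measure $\rho$ with $\rho(J)\le|J|^q$ for all intervals $J$. Then
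\[
\int\Pi_{\epsilon,x}\,d\rho(x)\le\Delta_q(\epsilon)\le\epsilon^{s+o(1)} .
\]
For each $s'<s$, the series $\sum_l2^{ls'}\Pi_{2^{-l},x}$ therefore converges $\rho$-a.e. Hence $\underline\phi_x\ge s$ for $\rho$-a.e.\ $x$, a contradiction.

\medskip
c) In this part the constants depend only on $S,L,\gamma$. We first show that
\begin{equation}\label{eq:expansion}
\log g_\omega'(y)\ge ce^{-|y|}.
\end{equation}
By Lemma~\ref{lem:g}c), $\int_\R(g_\omega'-1)\,dy=-a^-(\omega)-a^+(\omega)\ge\gamma$ and $g_\omega'(y)-1\le Ce^{-|y|}$. So $\kappa=1-1/g_\omega'$ is at least $c$ at some point of $[-C,C]$. Lemma~\ref{lem:g}a) says that $|\kappa'|<\kappa$, so $\kappa(y)\ge ce^{-|y|}$. As $\log g_\omega'\ge\kappa$, this proves \eqref{eq:expansion}.

We use two consequences of analytic perturbation theory for the transfer operator \cite[Chapter 4]{PP}. If $u$ is small in a fixed H\"older norm, then
\[
P(u-\log|S'|)=\int u\,d\mac+O(\|u\|^2),
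\]
and the normalized positive eigenfunction is uniformly $O(\|u\|)$-close to the density of $\mac$.

Assume that $t=t^-$ is small, and write $\theta=\theta^-<t$. From $p^-(t)=0$ we get $|\lambda^-_\mac|\le Ct$, hence $\lambda^+_\mac\le-\gamma/2$. Taking $\nu=\mac$ in \eqref{eq:s} gives $\phi^-\le C\theta t$. Consider the potentials
\[
\psi^\pm=\theta a^\pm-(1-\phi^-)\log|S'| ,
\]
which are $O(\theta)$-close to $-\log|S'|$. We have $P(\psi^-)=0$ and $P(\psi^+)\le-\theta\gamma/2+C\theta t<0$. In particular $\phi^+>\phi^-$, so $\phi_\partial=\phi^-$. The corresponding eigenfunctions $e^{w^\pm}$ satisfy
\[
\sum_{S\tom=\omega}\exp\big(\psi^\pm(\tom)+w^\pm(\tom)-w^\pm(\omega)\big)\le1,\qquad|w^+-w^-|\le C\theta .
\]

Let $\nu$ be interior, and let $\iota(\omega)\in\{-,+\}$ be the sign of $y_c(\omega)$, with $\iota=+$ where $y_c=0$. We switch between the two potentials according to this sign:
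\[
\Phi(\omega)=\psi^{\iota(S\omega)}(\omega)+w^{\iota(S\omega)}(\omega)-w^{\iota(S\omega)}(S\omega).
\]
All preimages of a point use the same sign, so $\sum_{S\tom=\omega}e^{\Phi(\tom)}\le1$. The entropy $h_\nu$ is the conditional entropy of the first symbol of $\omega$ given $S\omega$. Hence Jensen's inequality gives $h_\nu+\int\Phi\,d\nu\le0$.

With $U(\omega)=w^{\iota(\omega)}(\omega)+\theta|y_c(\omega)|$ we have
\[
\Phi=-(1-\phi^-)\log|S'|+U-U\circ S+O(\theta e^{-|y_c|}).
\]
Indeed, $|y_c\circ S-y_c|\le L$ by Lemma~\ref{lem:lin}. Where $|y_c|>L$ the sign does not change, and Lemma~\ref{lem:g}c) gives $a^\iota=|y_c|-|y_c\circ S|+O(e^{-|y_c|})$. Where $|y_c|\le L$ each error term is $O(\theta)$.

Integrating, and using \eqref{eq:cob}, \eqref{eq:expansion} and \eqref{eq:lc}, we obtain
\[
h_\nu-(1-\phi^-)\chi_\nu\le C\theta\int e^{-|y_c|}\,d\nu\le C_1t\,\lambda^c_\nu .
\]
By \eqref{eq:split}, $\phi(q)=\phi_\partial$ for all $q\ge C_1t$. Choose $K\ge C_1$ so large that $t<1/K$ implies all the smallness assumptions above, as well as $\phi_\partial\le Ct^2<Kt$. Then $\phi_*=\phi_\partial$, and the claim follows from a) and from b) with $q=Kt$. \qed

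\end{document}
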